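\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\xhdr}[1]{\paragraph{\bf #1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Endowed Equilibria from a Single Submodular Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We revisit combinatorial auctions in which owning an item raises its value. Babaioff, Dobzinski and Oren [EC'18] proved that if the valuations are submodular and ownership multiplies values by at least $2$, then every local optimum of the welfare is the allocation of a Walrasian equilibrium.

We give a simpler proof of the full theorem. A deviation is described by the set of items that the bidder \emph{trades}, with no distinction between purchases and sales. His profit is bounded by a submodular function of this set, and the bound is exact when he does not trade. It then only remains to evaluate the function on single items. The proof uses no auxiliary claims and no outside results.
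\end{abstract}

\section{Introduction}

In a Walrasian equilibrium, item prices clear the market while each bidder holds a bundle that he likes best at these prices. Such prices need not exist when the items are indivisible, even if all valuations are submodular \cite{GS99}. Babaioff, Dobzinski and Oren \cite{BDO18} discovered that existence is restored by the \emph{endowment effect} \cite{Thaler80}, the tendency to value an item more once it is one's own. In their model, a bidder with valuation $v$ who owns the bundle $S$ values a bundle $T$ at $v(T)+(\alpha-1)\cdot v(S\cap T)$. Their main theorem says that for submodular valuations and $\alpha\geq 2$, every local optimum of the welfare has equilibrium prices. The purpose of this paper is to simplify its proof.

\xhdr{Previous Proofs.}
The argument of \cite{BDO18} is elementary and has two stages. The first shows that a bidder who deviates to $T$ does at least as well with $S\cup T$ (Claim 4.3 there). The second shows that $S$ is at least as good as $S\cup T$ (Claim 4.4). Each stage expands the profit, orders a set of items, writes a difference of values as a telescoping sum, and compares the terms with the prices.

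The closest later work is by Ezra, Feldman and Friedler \cite{EFF20}. They call the conclusion of the first stage \emph{inward stability}, and show that the technique of \cite{BDO18} also handles a weaker endowment effect. The theorem follows from their version because equilibria survive a strengthening of the effect. We are not aware of an earlier proof that avoids the two stages.\footnote{The conclusion of the second stage is the outward stability required of a conditional equilibrium \cite{FKL12}. Lehmann \cite{Lehmann18} studies conditional equilibria and their relaxations at local optima; these do not guard against swapping items. Feldman, Shabtai and Wolfenfeld \cite{FSW22} relate endowed equilibria to equilibria with two prices per item.}

\xhdr{Results.}
We replace both stages by a change of variable. Write a deviation as the symmetric difference $S\sd D$, where $D$ is the set of traded items, and let $p(X)$ be the total price of a bundle $X$. The profit from this deviation is at most
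$$
f(D)=v(S\cup D)+(\alpha-1)\cdot v(S-D)-p(S\sd D).
$$
The point is that $f$ is \emph{submodular in $D$}. Buying enlarges a bundle and selling shrinks it, but the definition of submodularity is symmetric in union and intersection, so it does not notice the difference. Hence, if no single trade raises $f$, no set of trades does. Values are compared with prices only for one item at a time, and only at the bundle $S$ itself.

Each assumption of the theorem has a separate role. Monotonicity makes $f$ an upper bound, and submodularity reduces the problem to single items. Buying an item changes $f$ by the welfare gain from moving that item, which is at most $0$ at a local optimum. Selling item $j$ changes $f$ by exactly $(2-\alpha)\cdot p_j$, and this is the source of the constant $2$.

Small changes to $f$ give more. Replacing its middle term recovers the version of \cite{EFF20}. Subtracting an additive term shows that $\alpha=1+c$ suffices for valuations of curvature $c$, which is the best bound that holds for all local optima.

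Several ingredients are borrowed. The prices and the estimate $v(T)\leq v(S\cup T)$ come from \cite{BDO18}. The operations that preserve submodularity are classical (see \cite{Lovasz83}). For $T=S\sd D$ the sets $S\cup D$ and $S-D$ are $S\cup T$ and $S\cap T$, and comparing a local optimum with this pair is standard in the analysis of local search \cite{FMV11,LMNS09}. Our contribution is to view the entire bound as one submodular function of the traded set.

\xhdr{Open Questions.}
An instance in \cite{BDO18} has submodular valuations and no equilibrium for $\alpha<1.5$. Our proof does not narrow the range between $1.5$ and $2$, and to our knowledge the exact threshold for existence is still unknown. The same question can be asked for each value of the curvature.

\section{The Model}

We follow the definitions of \cite{BDO18}. A finite set $M$ of items is sold to $n$ players. The valuation $v_i:2^M\rightarrow\mathbb R_+$ of player $i$ is monotone and has $v_i(\emptyset)=0$. We write $v(j|S)=v(S\cup\{j\})-v(S)$ and $S\sd D=(S-D)\cup(D-S)$. A function $f:2^M\rightarrow\mathbb R$, not necessarily monotone or normalized, is \emph{submodular} if
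\begin{equation}\label{eq-submodular}
f(A)+f(B)\geq f(A\cup B)+f(A\cap B)\qquad\text{for all } A,B\subseteq M.
\end{equation}

An \emph{allocation} is a tuple $(S_1,\ldots,S_n)$ of disjoint bundles, and its \emph{welfare} is $\sum_i v_i(S_i)$. Given an allocation and prices $p_j\geq 0$, let $p(T)=\sum_{j\in T}p_j$. The \emph{profit} of player $i$ from a bundle $T$ is
\begin{equation}\label{eq-profit}
v_i(T)+(\alpha-1)\cdot v_i(S_i\cap T)-p(T).
\end{equation}
The allocation and the prices are an \emph{$\alpha$-endowed equilibrium} if unallocated items have price $0$ and, for every $i$, the profit (\ref{eq-profit}) is maximized at $T=S_i$. When such prices exist, $\alpha$ \emph{supports} the allocation. The \emph{endowment gap} of an instance is the infimum of the values of $\alpha$ that support at least one allocation.

\section{The Main Result: A Short Proof that $\alpha=2$ Suffices}

The theorem concerns allocations whose welfare cannot be raised by handing one item to a different player.

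\begin{definition}
An allocation $(O_1,\ldots,O_n)$ of all the items is a \emph{local optimum} if $v_i(j|O_i)\leq v_k(j|O_k-\{j\})$ whenever $i\neq k$ and $j\in O_k$.
\end{definition}

A local optimum always exists: among the allocations of all the items, take one of maximum welfare.

\begin{theorem}[{\cite[Theorem 4.2]{BDO18}}]\label{thm-main}
If the valuations are submodular, then every $\alpha\geq 2$ supports every local optimum $(O_1,\ldots,O_n)$. In particular, the endowment gap is at most $2$.
\end{theorem}
\begin{proof}
Give each item $j\in O_k$ the price $p_j=v_k(j|O_k-\{j\})\geq 0$; no item is unallocated. Fix a player $i$, write $v=v_i$ and $S=O_i$, and for $D\subseteq M$ let
$$
f(D)=v(S\cup D)+(\alpha-1)\cdot v(S-D)-p(S\sd D).
$$
The profit from $S$ is $f(\emptyset)$. Any bundle can be written as $T=S\sd D$, and its profit is at most $f(D)$, since $T\subseteq S\cup D$ and $S\cap T=S-D$. So it suffices to show that $f$ is non-increasing.

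Each of the three terms of $f$ satisfies (\ref{eq-submodular}): the map $D\mapsto S\cup D$ preserves unions and intersections, the map $D\mapsto S-D$ interchanges them, and $-p(S\sd D)$ is a constant plus an additive function of $D$. Applying (\ref{eq-submodular}) to $D$ and $\{j\}$, for any $j\notin D$, we get
$$
f(j|D)\;\leq\; f(j|\emptyset)\;=\;
\begin{cases}
v(j|S)-p_j & \text{if } j\notin S,\\
p_j-(\alpha-1)\cdot v(j|S-\{j\}) & \text{if } j\in S.
\end{cases}
$$
The first expression is at most $0$ by local optimality, and the second equals $(2-\alpha)\cdot p_j\leq 0$.
\end{proof}

The choice of prices mattered only in the last sentence. Thus we may use any non-negative prices with $v_i(j|O_i)\leq p_j\leq(\alpha-1)\cdot v_k(j|O_k-\{j\})$ for all $j\in O_k$ and $i\neq k$. This includes the range of prices pointed out in \cite{BDO18}.

The proof also covers the Sum-of-Marginals effect of \cite{EFF20}, in which the middle term of (\ref{eq-profit}) becomes $\sum_{j\in S_i\cap T}v_i(j|S_i-\{j\})$. With the prices of the proof, the middle term of $f$ is then $p(S-D)$. This is again a constant plus an additive function of $D$, and now $f(j|\emptyset)=0$ for $j\in S$.

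\subsection{An Implication: Valuations of Bounded Curvature}

The first term of $f$ lets the player go on enjoying the items that he sells. When marginal values are bounded away from zero we can be less generous. For $c\in[0,1]$, a submodular valuation $v$ has \emph{curvature at most $c$} if $v(j|M-\{j\})\geq(1-c)\cdot v(\{j\})$ for every item $j$ \cite{CC84}. We use the familiar device of splitting off an additive part of $v$ (see, e.g., \cite{SVW17}).

\begin{proposition}\label{prop-curvature}
If the valuations are submodular with curvature at most $c$, then every $\alpha\geq 1+c$ supports every local optimum.
\end{proposition}
\begin{proof}
Keep $p$, $v$, $S$ and $f$ from the proof of Theorem \ref{thm-main}; the function $f$ is submodular because $\alpha\geq 1$. Let $\ell$ be the additive function with weights $\ell_j=v(j|M-\{j\})$. By submodularity, adding $j$ to a bundle that lacks it raises $v$ by at least $\ell_j$, so $v-\ell$ is monotone. Since $S\cup D$ is the disjoint union of $S\sd D$ and $S\cap D$, this gives
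$$
v(S\sd D)\leq v(S\cup D)-\ell(S\cap D).
$$
Hence the submodular function $g(D)=f(D)-\ell(S\cap D)$ bounds the profit from $S\sd D$, with equality at $D=\emptyset$. For $j\notin S$ we have $g(j|\emptyset)=v(j|S)-p_j\leq 0$ as before. For $j\in S$ we have $\ell_j\geq(1-c)\cdot v(\{j\})\geq(1-c)\cdot p_j$, and so
$$
g(j|\emptyset)=(2-\alpha)\cdot p_j-\ell_j\leq(1+c-\alpha)\cdot p_j\leq 0.
$$
Therefore $g$ is non-increasing, and $S$ maximizes the profit.
\end{proof}

\subsection{Tightness of the Bounds}

It is shown in \cite{BDO18} that the constant $2$ cannot be lowered for local optima. Two items are enough to see that Proposition \ref{prop-curvature} is tight as well. For $c=1$ the instance below is a well-known unit-demand example, which appears for instance in \cite{Lehmann18,FSW22}.

\begin{proposition}
For every $c\in[0,1]$ there are two submodular valuations of curvature at most $c$ and a local optimum that no $\alpha<1+c$ supports.
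\end{proposition}
\begin{proof}
Let $M=\{a,b\}$ and
$$
v_1(\{a\})=v_2(\{b\})=1,\qquad v_1(\{b\})=v_2(\{a\})=1+c,\qquad v_1(M)=v_2(M)=2.
$$
These valuations are monotone and submodular. Their curvature is at most $c$, since $v_1(a|\{b\})=1-c$ and $v_1(b|\{a\})=1\geq(1-c)(1+c)$, and symmetrically for $v_2$. The allocation $(\{a\},\{b\})$ is a local optimum, as moving either item leaves the welfare at $2$. In an equilibrium neither player prefers the other's item to his own, so $\alpha-p_a\geq 1+c-p_b$ and $\alpha-p_b\geq 1+c-p_a$. Adding the two inequalities gives $\alpha\geq 1+c$.
\end{proof}

\end{document}
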